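\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{known}{Reconstruction result}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\newcommand{\dmin}{\partial_{\min}}
\newcommand{\dmax}{\partial_{\max}}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}
\numberwithin{equation}{section}

\title{Reconstruction of Finite Posets of Width Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite ordered set with at least four points and width at most four
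is determined up to isomorphism by its deck. This extends the recent
width-three theorem of Cintioli. The same conclusion holds, with no
bound on the width, if no four points have principal ideals of equal
size and no four have principal filters of equal size. We view each
card isomorphism as the reattachment of one point and study the groups
generated by these reattachments. In a counterexample, the orbits of
two such groups have at most three points, and this forces the ordered
set to have at most thirteen points. That range is covered by a
computation of McKay.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

The \emph{cards} of a finite ordered set $P$ are the suborders $P-x$,
for $x\in P$, and its \emph{deck} is the multiset of their isomorphism
types. One calls $P$ \emph{reconstructible} if it is isomorphic to every
ordered set with the same deck. The order reconstruction conjecture, an
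analogue of the Kelly--Ulam conjecture for graphs, asserts this whenever
$|P|\ge4$. Rampon's survey \cite{R05} gives its history.

One line of attack proceeds by width. Kratsch and Rampon \cite{KR96}
settled width two. Schr\"oder \cite{S03} reduced width three to the
recovery of the marked maximal deck, and later recovered the unmarked one
\cite{S25}. Cintioli \cite{C26} closed the gap between the two and so
reconstructed all ordered sets of width three. His argument passes from
pairwise to simultaneous compatibility of subsets under automorphisms,
and he observes that this step fails on a four-point antichain. We settle
the next width by a different method.

\begin{theorem}[Main theorem]\label{thm:main}
A finite ordered set $P$ with $|P|\ge4$ is reconstructible if it satisfies
either of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ has width at most four;
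\item no four points of $P$ have principal ideals of the same size, and no
four have principal filters of the same size.
\end{enumerate}
\end{theorem}

Points with ideals of equal size form an antichain, so each part contains
the width-three theorem. Part~(b) allows any width. For an example, take
chains $c_1<\dots<c_k$ and $d_1<\dots<d_k$, and add points $x_i$ with
$c_i<x_i<d_i$.

We do not try to recover a marked deck, and we do not use the theorems on
widths two and three. Suppose that $P\not\cong Q$ have the same deck. For
every $x\in P$, a copy of $Q$ arises by reattaching $x$
(Section~\ref{sec:moves}). The reattachments at a set of points generate a
permutation group on $P$. Section~\ref{sec:small} shows, for suitable
sets, that orbits of size at most three leave room for at most four
reattachments. Sections~\ref{sec:lines} and~\ref{sec:exclusion} exclude
orbits of size four by turning to the cards of the four points in such an
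orbit. A count of automorphisms in Section~\ref{sec:final} then gives
$|P|\le13$. The last step cites McKay's exhaustive search \cite{M22}; no
other computation is involved.

\section{Conventions and background results}

\subsection{Conventions}
Ordered sets are finite and suborders are induced. Distinct comparable
points are \emph{neighbors}, and graph terminology refers to the
comparability graph. The rank $\rk(x)$ is the greatest length of a chain
ending at $x$. We write $\ell(x)$ and $u(x)$ for the numbers of points
\emph{strictly} below and above $x$, and put $P_{<s}=\{x:\ell(x)<s\}$.

\emph{Column $s$} is the set $\{\ell=s\}$ and \emph{row $s$} is the set
$\{u=s\}$. Columns and rows are \emph{lines}. Every line is an antichain,
and a line is \emph{full} if it has four points. Reversing the order
exchanges columns and rows, and we use the dual of each statement freely.

\subsection{Reconstruction results used}
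The following results concern ordered sets with at least four points.

\begin{known}[{\cite[Lemma 4.1, Theorems 4.3 and 4.7]{KR94}}]\label{k:easy}
The deck determines the number of copies of each smaller ordered set.
Disconnected ordered sets and nontrivial ordinal sums are reconstructible.
\end{known}

\begin{known}[{\cite[Theorem 3.5]{S00}}]\label{k:nbhd}
For each $r$, the deck determines the multiset of types of the
neighborhoods ${\downarrow}x\cup{\uparrow}x$ of the points of rank $r$.
In particular, it determines the multiset of triples
$(\ell(x),u(x),\rk(x))$.
\end{known}

\begin{known}[{\cite[Theorem 1.2]{S25}}]\label{k:rank}
For a connected ordered set and $r>0$, the deck determines the multiset of
cards obtained by deleting nonmaximal points of rank $r$.
\end{known}

\begin{known}[{\cite[Section 5]{M22}}]\label{k:small}
Ordered sets with at most thirteen points are reconstructible.
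\end{known}

We also use Kelly's double count \cite{K57}: a fixed $k$-subset of an
$n$-set survives exactly $n-k$ one-point deletions.

\section{Cards as reattachments}\label{sec:moves}

From here through Section~\ref{sec:final}, $P$ and $Q$ are nonisomorphic
ordered sets on $n\ge4$ points with the same deck. By the results above,
$n\ge14$, the two have the same width, both are connected, and neither is
an ordinal sum. Thus each has at least two minimal and two maximal points.
We first match the cards so that the deleted points agree in $\ell$ and $u$.

\begin{lemma}[Matching the cards]\label{lem:match}
There are bijections $\sigma_x:P\to Q$, for $x\in P$, such that the points
$\sigma_x(x)$ are distinct, $\sigma_x$ restricts to an isomorphism
$P-x\to Q-\sigma_x(x)$, and $x$ and $\sigma_x(x)$ have the same values of
$\ell$ and $u$.
\end{lemma}

\begin{proof}
By Results~\ref{k:nbhd} and~\ref{k:rank} and Lemma~\ref{lem:extremal} in
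the appendix, the cards can be matched so that minimal points correspond
to minimal points, maximal points to maximal points, and the other points
to points of equal rank. Let $x,x'$ be matched, with pairs $(\ell,u)$
equal to $(a,b)$ and $(a',b')$. Counting comparabilities gives
$a+b=a'+b'$. By symmetry, it suffices to show that $a<a'$ implies
$\rk(x)<\rk(x')$.

Identify both cards with $C$, and let
$\Omega=\{(i,j):i\ge a',\ j\ge b'\}$. A neighbor of $x'$ has $\ell<a'$ or
$u<b'$ in $Q$. So the points of $Q$ with pair in $\Omega$ are $x'$ and the
points whose pair in $C$ lies in $\Omega$, and the latter have the same
pair and rank in $Q$ as in $C$.

A point whose pair in $C$ lies in $\Omega\setminus\{(a',b')\}$ has its pair
in $P$ there too. As $P$ and $Q$ have equally many pairs in this set, no
point with pair $(a',b')$ in $C$ is a neighbor of $x$. These points
therefore keep their pair and rank in $P$. By Result~\ref{k:nbhd}, $P$ has
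one further point $y$ with pair $(a',b')$, and $\rk(y)=\rk(x')$. Its pair
in $C$ is different, so it is a neighbor of $x$, and $y>x$ because $a'>a$.
\end{proof}

Fix these bijections, and call $\sigma_x$ the \emph{move at $x$}. Pulling
back the order of $Q$ along $\sigma_x$ gives a second order on $P$, the
order \emph{after the move}. It differs from the original only in pairs
containing $x$. A point is \emph{lost} if it is a neighbor of $x$ before
the move but not after it, \emph{gained} in the opposite case, and
\emph{changed} in either case. The change is \emph{lower} or \emph{upper}
according as the point is below or above $x$ in the order in which they
are comparable. A move \emph{preserves} a set defined by conditions on
$\ell$ and $u$ if the same points satisfy them before and after it.

The \emph{profile} of a point consists of its pair $(\ell,u)$ and the
multiset of the pairs of its neighbors. The next lemma is an order version
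of the familiar fact that a card of a graph, together with the degree
sequence, determines the degrees of the deleted vertex's neighbors.

\begin{lemma}[Balance]\label{lem:balance}
Let $\ell(x)=a$ and $u(x)=b$. The move at $x$ changes some point, and the
following statements and their duals hold.
\begin{enumerate}
\item A point with a lower change keeps its value of $\ell$, which is less
than $a$. Its value of $u$ changes by one and is at least $b$ in both
orders. Unchanged points keep both values.
\item In a column $c<a$, and for each $j$, as many points with $u=j+1$ are
lost as points with $u=j$ are gained.
\item The points $x$ and $\sigma_x(x)$ have the same profile. Hence $P$ and
$Q$ have the same multiset of profiles.
\end{enumerate}
\end{lemma}

\begin{proof}
In the card $P-x$, a point below $x$ in either order has fewer than $a$
points below it and at least $b$ above it. A point above $x$ in either
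order has at least $a$ points below it. So no point passes from one side of
$x$ to the other. This gives (i), and some point is changed because
$P\not\cong Q$. Column $c$ is preserved and, by Result~\ref{k:nbhd}, keeps
its number of points with $u>j$. This gives (ii), which with its dual
gives (iii).
\end{proof}

The counting in (ii) will also be used in the following form.
\begin{itemize}
\item[$(*)$] Suppose that an integer function $f$ on a set $W$ drops by one
at lost points, rises by one at gained points, is otherwise unaffected by
the move, and keeps its multiset of values. If $W$ contains a changed
point, then it contains a lost $p$ and a gained $p'$ with $f(p)=f(p')+1$.
\end{itemize}

\section{Families of moves with small classes}\label{sec:small}

For $Z\subseteq P$, let $H_Z$ be the group generated by the permutations
$\sigma_y^{-1}\sigma_x$ with $x,y\in Z$. Its orbits on $P$ are the
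\emph{classes of $Z$}. All moves at points of $Z$ map a class $C$ to the
same set $C'\subseteq Q$. We use two kinds of sets, and their duals, and
call them \emph{families}.
\begin{itemize}
\item The set $Z^-$ of points whose moves have no upper change. It contains
all maximal points, and its moves preserve every column. We order its
classes by decreasing $\ell$. The dual family is $Z^+$.
\item A full column $L=\{\ell=a\}$. Its moves preserve each column $c<a$ and
each set $\{\ell\ge a,\ u=j\}$, and $H_L$ acts on $P_{<a}$ by automorphisms.
We list the classes in $\{\ell\ge a\}$ by decreasing $u$, followed by those
in $P_{<a}$.
\end{itemize}
Ties are broken arbitrarily. In a family $Z$, the move at $x\in Z$ changes
only points in classes later than that of $x$. Classes are antichains, and
comparabilities between two classes have a single direction, the same in
$P$ and $Q$. Finally, \emph{some class is contained in $Z$}. Indeed, the
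last nonempty column lies in $Z^-$, and the points of $L$ with greatest $u$
form a set preserved by the moves of $L$.

\begin{lemma}[Constant degrees]\label{lem:degree}
If a class $C$ of a family precedes a class $D$, then all points of $C$
have the same number of neighbors in $D$, and all points of $C'$ have that
number in $D'$.
\end{lemma}

\begin{proof}
Let $e$ and $e'$ count the comparabilities between $C,D$ and between
$C',D'$. If $Z\not\subseteq C$, a move at a point of $Z\setminus C$ shows
that $e=e'$. Otherwise $Z=C$, and Kelly's count gives
$(|C|-1)e=(|C|-1)e'$ with $|C|\ge2$. Thus every move of the family keeps
the degree of every point of $C$, including the moved point. Now use the
transitivity of $H_Z$ on $C$.
\end{proof}

Two sets are \emph{uniform} with each other if all or none of the pairs
between them are comparable.

\begin{proposition}[Small classes allow few moves]\label{prop:small}
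Let $Z$ be a family with $|Z|\ge4$ whose classes have at most three points.
Then $Z$ is the union of two pairs $Z_1,Z_2$ lying in distinct classes
$C_1,C_2$, at least one of which is contained in $Z$. For any numbering with
$C_1=Z_1$, the following hold.
\begin{enumerate}
\item If a class $C$ precedes $C_2$ and is not uniform with it, then
$|C|=|C_2|$ and every point of $C_2$ has a neighbor in $C$.
\item If $C_2=Z_2$, there are distinct three-point classes $D_1,D_2$ such
that the two points of $C_i$ have distinct nonempty proper neighborhoods in
$D_i$, while $D_i$ is uniform with $C_{3-i}$ and with $D_{3-i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Maps and marks.}
Suppose that $C$ precedes $D$ and they are not uniform. By
Lemma~\ref{lem:degree}, either each $c\in C$ has exactly one neighbor in
$D$, or $|D|=3$ and each has exactly one nonneighbor. Call that point
$f(c)$, and define $f':C'\to D'$ in the same way. A bijection $\tau:P\to Q$
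taking each class $C$ to $C'$ is an isomorphism if and only if it
\emph{commutes} with all these maps, that is, $\tau f=f'\tau$.

For $x\in Z$, the equation $\sigma_xf=f'\sigma_x$ can fail only at $x$.
Since $Z\not\subseteq C$, the maps $f$ and $f'$ have the same fiber sizes.
Hence no move of $Z$ alters $f$ if it is bijective, or if it is constant and
$|C|\ge2$. The latter case cannot occur, as $H_Z$ would fix the value of
$f$. In each remaining case we distinguish some points, according to the
fiber sizes:
\[
\begin{array}{c|l}
(1,0),\ (1,0,0)&\text{the value of $f$}\\
(1,1,0)&\text{the point omitted by $f$}\\
(2,1)&\text{the image of the double fiber, and the point of $C$ outside it}\\
(2,1,0)&\text{these two points, and the point omitted by $f$.}
\end{array}
\]
A distinguished point $q$, together with its counterpart $q'$ for $f'$, is a
\emph{mark} with \emph{owner} $C$. A bijection \emph{respects} the mark if it
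sends $q$ to $q'$, and $x\in Z$ \emph{violates} it if $\sigma_x(q)\ne q'$.
Except in the case $(1,1,0)$, respecting the marks of $f$ is equivalent to
commuting with $f$.

Every mark is violated by some point, since otherwise $H_Z$ fixes $q$.
Consider the changes of one value that keep the fiber sizes. They show that
\begin{equation}\label{eq:two}
\text{a mark is violated by at most two points, which lie in its owner.}
\end{equation}
Unless $q$ is the image of a double fiber, they also show that a violating
point $x$ is determined by the new position $\sigma_x^{-1}(q')$.

\smallskip\noindent\emph{Strands.}
Join two classes if the map between them is a bijection, and call the
components \emph{strands}. These correspond to the diagonal factors of
\cite[Lemma 4.1]{C26}; compare also the interdependent orbit unions of
\cite{S22}. Along a spanning tree, identify the classes of a strand with one
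set $S$, and their images with one set $S'$. A bijection $S\to S'$ is
\emph{admissible} if it commutes with all bijective maps of the strand.
Every move of $Z$ induces one. So the admissible bijections form a coset of
a transitive group, which is $\mathrm{Sym}(2)$, $\mathrm{Sym}(3)$ or
$\mathrm{Alt}(3)$ when $|S|>1$.

Two marks on a strand \emph{conflict} if no admissible bijection respects
both. Suppose that $(q_1,q_1')$ and $(q_2,q_2')$ conflict. Each point of $Z$
violates one of them. By \eqref{eq:two}, $Z$ consists of two points from
each of two distinct owners. One owner, say the first, is contained in $Z$,
so $q_1$ is the omitted point of a map $f$ of type $(1,1,0)$. Both points $x$
of this owner violate the first mark, so they satisfy
\[
\sigma_x^{-1}(q_1')=f(x),\qquad \sigma_x(q_1)=f'(\sigma_x(x)).
\]
Thus their two moves differ in both quantities. But both moves respect the
second mark. For $\mathrm{Alt}(3)$ this makes them equal on the strand. For
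$\mathrm{Sym}(3)$ a conflict requires $q_1=q_2$ or $q_1'=q_2'$, so they agree
in one of the quantities. Hence there are no conflicts, and each strand has
an admissible bijection respecting all its marks.

Suppose that a three-point strand carries marks of more than one owner. Each
mark is violated by a move respecting all marks of the other owners. So the
group is $\mathrm{Sym}(3)$, and those other marks lie at a single point,
different from the given one. It follows that there are exactly two owners,
each with all its marks at one point. These two points are distinct, and
exactly one admissible bijection respects all marks.

\smallskip\noindent\emph{Derived marks.}
Let a two-point class $C$ have maps into a three-point strand $S$. Call a
bijection $C\to C'$ \emph{allowed} if, together with some admissible
bijection respecting all marks on $S$, it commutes with all these maps. If
exactly one bijection is allowed, record one of its pairs $(c,c')$ as a
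\emph{derived mark} on $C$.

If all marks on $S$ belong to $C$, each move at a point of $Z\setminus C$
induces an allowed bijection. So an allowed bijection exists, and only points
of $C$ can violate the derived mark, if there is one.

Otherwise let $(q,q')$ be a mark of the second owner. All maps $f$ from $C$ to
$S$ omit the same point. A move at a point of $Z\setminus C$, composed if
necessary with the transpositions of $C$ and $f(C)$, gives an allowed
bijection. It is unique, since it sends $c=f^{-1}(q)$ to $c'=f'^{-1}(q')$.
A move at a point of $C$ respects $(q,q')$ and commutes with $f$ at the other
point of $C$, so it sends $c$ to $c'$. Any other move of $Z$ can violate
$(c,c')$ only by shifting $q$ to the unmarked point of $S$. This determines the
moved point: the second owner marks only one point of $S$, so it has no map of
type $(2,1,0)$ into $S$. Thus
\begin{equation}\label{eq:one}
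\text{a mark derived from two owners is violated by at most one point.}
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Suppose that no marks, original or derived, conflict on a two-point strand.
Then we can respect them all, choose the bijections on the three-point strands
accordingly, and obtain $P\cong Q$. So two such marks conflict. Each is violated
by exactly two points, and these pairs $Z_1,Z_2$ partition $Z$. Each of the two
marks is either an original mark with a three-point owner $C_i$, or a mark
derived on $C_i=Z_i$ from a strand $S_i$ carrying only marks of $C_i$. The second
alternative occurs, since some class lies in $Z$.

For (i), a nonbijective map into $C_2$ has a domain meeting $Z$, so the domain is
$C_1$ and $|C_2|=3$. The strand of $C_2$ then has two owners and yields another
derived mark on $C_1$. That mark conflicts with one of the two above, and
\eqref{eq:one} gives $|Z|\le3$, which is false. So all maps into $C_2$ are
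bijections.

For (ii), choose a class $D_i$ of $S_i$ receiving a map from $C_i$. A map in
either direction between $D_i$ and a class outside $S_i$ puts a mark on $S_i$,
so its domain must be $C_i$.
\end{proof}

\section{Full lines in width four}\label{sec:lines}

In this section and the next, $P$ has width at most four. A full column $a$ is
then a maximal antichain. Points with $\ell>a$ lie above some of its points, and
points with $\ell<a$ lie below some. A point of column $a+1$ lies above exactly
one of its points, which is its only lower cover. If column $a+1$ is full too,
the width bound makes this relation a perfect matching, in $P$ and in $Q$. A
perfect matching cannot be altered at just one point. Hence:
\begin{itemize}
\item[(M)] A move preserving two consecutive full columns preserves the matching
between them. If all moves of a family preserve both columns and one is a class,
then so is the other.
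\end{itemize}
We also note the following.
\begin{itemize}
\item[(I)] If a full row $E$ is a class of a full column, the values of $\ell$ on
$E$ form an interval.
\end{itemize}
Indeed, each move of the column alters these values by at most one and keeps
their multiset, so a gap would split the class.

\begin{definition}
A full line is \emph{exceptional} if all its classes have at most three points,
and \emph{ordinary} otherwise.
\end{definition}

Our aim is to show that there are no ordinary lines. Let $C$ be a four-point
class of a family $Z$, and let $D$ be a union of later classes with $|D|\le3$,
not uniform with $C$. As in Section~\ref{sec:small}, Lemma~\ref{lem:degree}
gives maps $f_D:C\to D$ and $f'_D:C'\to D'$.

\begin{lemma}[Double fibers]\label{lem:fiber}
Suppose that $f_D$ and $f_D'$ have the same fiber sizes and that the move at
$x\in C\cap Z$ alters $f_D$. Then the sizes are $(2,1,1)$, the double fiber $K_D$
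has the form $\{x,p\}$, and after the move it is $\{x,q\}$ with $q\ne p$.
\end{lemma}

\begin{proof}
Nonzero fiber sizes $(4)$ or $(2,2)$ do not survive a change of one value. For
$(3,1)$, only the value at the lone point can change, and that point remains
alone, so $H_Z$ would fix it. For $(2,1,1)$ there is no empty fiber, and the
stated change is the only one possible.
\end{proof}

\begin{lemma}[A second four-point class]\label{lem:second}
An ordinary column $L$ has a four-point class $E\ne L$. If $L$ is itself one of
its classes, then $E$ can be chosen to contain a point changed by a move of $L$.
\end{lemma}

\begin{proof}
Assume that $L$ is a class and that its moves change only points in classes $D$
with $|D|\le3$. The number of pairs on which $f_D$ agrees determines its fiber
sizes, and by Kelly's count it is the same for $f'_D$. So Lemma~\ref{lem:fiber}
applies, and the double fibers of the altered maps cover $L$. Two double fibers
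meet if and only if both lie in some $L-x$. Hence they meet in $P$ if and only if
they meet in $Q$.

If two of them were disjoint, a move altering the first would leave the second
alone and make them meet. So they meet pairwise, and they form a star
$\{p,x\},\{p,y\},\{p,z\}$. The move at $x$ turns a fiber $\{p,x\}$ into, say,
$\{x,y\}$. This misses the unaltered fiber $\{p,z\}$, a contradiction.
\end{proof}

\begin{lemma}[Structure of exceptional lines]\label{lem:exceptional}
An exceptional line $L$ is preserved by its own moves and is the union of two
pairs $C_1,C_2$, on each of which $\ell$ and $u$ are constant. It has three-point
classes $D_1,D_2$, one below it and one above it, such that $C_{3-i}$ is completely
joined to $D_i$, while the points of $C_i$ have distinct nonempty proper
neighborhoods in $D_i$.

Let $W_i$ be the column containing $D_i$ if $D_i$ is below $L$, and the row
containing it otherwise. If all points of $L$ have equally many neighbors in
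$W_i$, then $C_{3-i}$ is the only pair in $L$ with equal neighborhoods in $W_i$.
\end{lemma}

\begin{proof}
Let $L$ be a column, and apply Proposition~\ref{prop:small} with $Z=L$. A third
point of $C_2$ would lie above a point of $L$, necessarily in $C_1$. This
contradicts part (i) of the proposition. So $L=C_1\cup C_2$, and all its moves give
it the same image. The move at a point of $L$ with least $u$ cannot gain a point
of $L$, so it preserves $L$. Hence they all do.

Take $D_1,D_2$ from part (ii). By the width bound, $D_i$ is completely joined to
$C_{3-i}$ and to $D_{3-i}$. If both were above $L$, say with $D_1<D_2$, then
$C_2<D_1<D_2$ would make $C_2$ uniform with $D_2$. Similarly they are not both
below $L$.

For the last assertion, points of $C_{3-i}$ have at least three neighbors in
$W_i$, and points of $C_i$ have at most three. So the former have neighborhood
exactly $D_i$, and the latter have two other, distinct neighborhoods.
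\end{proof}

\begin{lemma}[Sources of ordinary lines]\label{lem:sources}
\leavevmode
\begin{enumerate}
\item A four-point orbit of $\Aut(P_{<a})$ is an ordinary column.
\item A full row $E\ne L$ that is a class of a full column $L$ is ordinary.
\item If $Z^-$ has a four-point class, then there is an ordinary column.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the orbit were exceptional, apply Lemma~\ref{lem:exceptional} to the lower
of $W_1,W_2$. It gives a pair invariant under $\Aut(P_{<a})$, contrary to
transitivity.

(ii) Suppose that $E$ is exceptional, with pairs $C_1,C_2$. If $E$ meets $L$, then
$E\cap L=C_i$ for some $i$. Otherwise choose $i$ with $D_i$ above $E$. In both
cases $W_i$ is a row above $E$ or a column below $L$. So it is disjoint from $L$
and is a union of classes of $L$ later than $E$. By Lemmas~\ref{lem:degree}
and~\ref{lem:exceptional}, $C_{3-i}$ is the only pair in $E$ with equal
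neighborhoods in $W_i$. A move at a point of $L\setminus E$ shows that $Q$ also has
only one such pair. Since $C_{3-i}\cup W_i$ misses $L$, every move of $L$ maps
$C_{3-i}$ onto it. So $E$ is not a class, a contradiction.

(iii) Define an equivalence $\approx$ by induction on $\ell$: put $x\approx y$ if
$\ell(x)=\ell(y)$ and they have equally many neighbors in each $\approx$-class of
the lower columns. By induction and Lemma~\ref{lem:degree}, each class of $Z^-$
lies in a $\approx$-class. So does each orbit of any group $\Aut(P_{<a})$. Let $L$
be the lowest column that is a four-point $\approx$-class. If $L$ were exceptional,
its lower class $D_i$ would lie in a $\approx$-class $W$. The points of $L$ have
equally many neighbors in $W$ but not in $D_i$. So $|W|=4$, contrary to the choice
of $L$.
\end{proof}

\section{Exclusion of ordinary lines}\label{sec:exclusion}

We now compare the moves of an ordinary line with the moves at its second
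four-point class. The first lemma deals with the relation between these two sets.

\begin{lemma}[Four subsets of four points]\label{lem:four}
Let $A_1,\dots,A_4$ be subsets of a four-point set, not necessarily distinct, whose
sizes form an interval with at least two values. Let $d_s(p)$ count the indices $i$
with $|A_i|=s$ and $p\in A_i$. Then for some $i$ there are no $p\in A_i$ and
$p'\notin A_i$ with
\begin{equation}\label{eq:witness}
d_s(p)=d_s(p')+1\ \text{ for }s=|A_i|,\qquad d_t(p)=d_t(p')\ \text{ for }t\ne s.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that each $A_i$ has such a witness $(p,p')$. Then the sizes lie in
$\{1,2,3\}$. If all three occur, let $A,B$ be the sets whose size occurs once. The
witness of $A$ is not separated by $B$, so $A$ and $B$ cut the ground set into at
least three parts. The other two sets must then have the same witness, and
$d_s(p)-d_s(p')=2$, a contradiction.

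Complementing all sets if necessary, we may assume that the sizes are $1$ and $2$.

\emph{Three singletons.} The remaining set and its complement are two blocks of size
two, and the witness of a singleton lies in one block. A block then carries at most
one singleton: $d_1$ must differ by one on it, and a singleton at the point with the
smaller value would have no witness. This is a contradiction.

\emph{Two singletons.} They must be distinct, say $\{1\}$ and $\{2\}$. The witnesses
of the two other sets cannot coincide, so they lie on $\{1,2\}$ and $\{3,4\}$. As
$d_2$ has sum four, its values are $2,1$ on one block and $1,0$ on the other. One of
the points $1,2$ shares its value with no other point, so its singleton has no
witness.

\emph{One singleton}, say $\{4\}$. The function $d_2$ has sum six, is at most three,
and takes on $\{1,2,3\}$ two consecutive values as well as the value $d_2(4)$. So its
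values on $\{1,2,3\}$ are $2,1,1$ or $2,2,1$. In the first case all three two-point
sets would have to contain the point of value $2$. In the second, all three would
have to omit the point of value $1$. Both are impossible.
\end{proof}

\begin{lemma}[The next column is not empty]\label{lem:next}
If column $a$ is ordinary, then column $a+1$ is nonempty.
\end{lemma}

\begin{proof}
Let $L=\{\ell=a\}$ be a counterexample with $a$ least. Its moves preserve it, so
$H=H_L$ acts on $P-L$ by automorphisms. Take $E$ from Lemma~\ref{lem:second}.

Suppose that $E$ is a column below $L$. By Lemma~\ref{lem:sources}(i) and
minimality, the next column is nonempty. If it is still below $L$, it is again a
four-point class, since each of its points has one neighbor in $E$ and $H$ is
transitive on $E$. Repeating this, we find that column $a-1$ is a four-point class.
By (M), $L$ is a class and its moves have no lower changes. This contradicts the
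choice of $E$.

So $L$ has a four-point class that is a row in $\{\ell>a\}$. Let $E$ now be such a
row with $u$ greatest, and let $d(q)$ be the number of neighbors of $q$ in $E$.
Counting the comparabilities between $E$ and the class of $q$ gives:
\begin{equation}\label{eq:odd}
\text{if $q\notin L$ and $d(q)$ is odd, then the class of $q$ has four points.}
\end{equation}
Also, $d$ is constant on each class outside $L$.

Let $y\in E$. The move at $y$ preserves $E$. Otherwise, by
Lemma~\ref{lem:balance}, it loses a point $q$ with $u(q)=u(y)+1$ that lies in the
same column as a point of $E$. Then $\ell(q)>a$ and $d(q)=1$, and \eqref{eq:odd}
contradicts the choice of $E$. Since $P$ and $Q$ have the same profiles, the move
keeps the multiset of triples $(\ell,u,d)$.

We claim that it changes only points of $L$. If it has an upper change, $(*)$ gives
two points in a row above $E$ whose values of $d$ differ by one. By \eqref{eq:odd}
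this row is a class, which is absurd.

Suppose that it has a lower change in a column $c\ne a$. Lower changes do not affect
$u-d$. So $(*)$ gives changed points $p,p'$ in column $c$ with the same value of
$u-d$ and with values of $d$ differing by one. One of them has a four-point class
$W$, which does not contain the other. If $c<a$, this is absurd because $W$ is
column $c$. If $c>a$, then $W$ is a row, and $u-d$ is constant on the five points of
$W\cup\{p,p'\}$. These points have $u>u(y)$, so $u-d$ counts the points above them
outside $E$. Hence they form an antichain, which is impossible. The claim follows.

There is a constant $\kappa$, the same in $P$ and $Q$, such that a point of $E$ with
$s$ neighbors in $L$ has $\ell=\kappa+s$. By (I), the numbers $s$ form an interval.
If they were all equal, Lemma~\ref{lem:balance} would show that no move of $L$
changes a point of $E$. Then $H$ would preserve the relation between $L$ and $E$,
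and the argument for $c<a$ would apply to $c=a$ as well. The move at $y$ would change
nothing.

So Lemma~\ref{lem:four} applies to the neighborhoods in $L$ of the points of $E$. The
vector $(d_s(p))_s$ is determined by the profile of $p\in L$. Hence the move at $y$
keeps the multiset of these vectors, and it affects only the coordinate
$s=\ell(y)-\kappa$. Apply $(*)$ to $d_s$ on a set where the other coordinates are
fixed. This gives a witness \eqref{eq:witness} for every $y\in E$, contrary to
Lemma~\ref{lem:four}.
\end{proof}

\begin{theorem}\label{thm:exceptional}
Every full line of $P$ is exceptional.
\end{theorem}

\begin{proof}
Suppose that there is an ordinary line. Call column $a$ \emph{initial} if it is
ordinary and column $a-1$ is not full, and define initial rows dually. An initial
line exists. Indeed, let an ordinary column $L$ have a four-point class $E\ne L$,
which is a column below $L$ or a row. Pass from $E$ to full lines of the same kind
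with consecutively smaller indices, for as long as possible. These are classes of
$L$ by (M), and the last is initial by Lemma~\ref{lem:sources}. By duality we may
assume that there is an initial column.

\smallskip\noindent\emph{Step 1: a column and a row that are classes of each other.}
Let $O=\{\ell=a\}$ be any initial column. Then
\begin{equation}\label{eq:noorbit}
\Aut(P_{<a})\text{ has no four-point orbit.}
\end{equation}
For the highest such orbit would be an ordinary column $c\le a-2$. Column $c+1$ would
be nonempty by Lemma~\ref{lem:next}, and hence another such orbit.

So some row $E\ne O$ is a four-point class of $O$. Choose it with its index $j$
greatest. Some point of $O$ has $u\le j+1$. Otherwise rows $j$ and $j+1$ lie in
$\{\ell>a\}$, and $H_O$ preserves the relation between them. Row $j+1$ is nonempty by
Lemma~\ref{lem:next}, and each of its points has one neighbor in $E$. So it would be
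a four-point class, contrary to the choice of $j$.

Passing from $E$ to an initial row as above, we get an initial row $O'=\{u=b\}\ne O$
that is a class of $O$ and satisfies
\begin{equation}\label{eq:rows}
\min_Ou=b+k,\qquad k\ge0,\qquad\text{rows $b,\dots,b+k-1$ are full.}
\end{equation}
Now let $O$ be the highest initial column, and apply the dual statement to $O'$. It
gives an initial column $a''\le a$ that is a class of $O'$, such that all columns from
$a''$ to $\min_{O'}\ell-1$ are full. As $\min_{O'}\ell\ge a$ and column $a-1$ is not
full, $a''=a$. Thus
\begin{equation}\label{eq:columns}
\min_{O'}\ell=a+k',\qquad k'\ge0,\qquad\text{columns $a,\dots,a+k'-1$ are full.}
\end{equation}

\smallskip\noindent\emph{Step 2: the points between them.}
Put $R=\{\ell\ge a,\ u\ge b\}$. Its minimal points form $O$, its maximal points form
$O'$, and its complement is the disjoint union of $B^-=\{\ell<a\}$ and $B^+=\{u<b\}$.
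Let $R'$ be the corresponding subset of $Q$.

Every point of $O$ has exactly $a$ neighbors in $B^-$. By \eqref{eq:columns}, some
point of $O'$ descends to $O$ through unique lower covers, so it also has $a$ such
neighbors. By Lemma~\ref{lem:degree}, so do all points of $O'$, and hence all points
of $R$. A move of $O$ shows that the same holds in $R'$. Therefore comparable points of
$R$ have the same neighbors in $B^-$, and dually in $B^+$. We conclude that \emph{all
points of a component of $R$ have the same neighbors outside $R$}, and likewise for
$R'$.

\smallskip\noindent\emph{Step 3: $R$ is disconnected.}
Otherwise every point outside $R$, being comparable with a point of $O$, is comparable
with all of $R$. Since $P$ is not an ordinal sum, $P=R$ and $a=b=0$. By (I), the ideals
of the four maximal points have sizes at most $k'+1,\dots,k'+4$. Their union is
connected, so $n\le4k'+7$. Thus $k'\ge2$, and dually $k\ge2$.

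Take $y\in O$ with $u(y)=k$, and let $x$ be its neighbor in the full column $1$. By
\eqref{eq:rows}, $x$ is the only upper cover of $y$ and lies in row $k-1$. A lower
change in the move at $x$ would lose $y$ and gain a minimal point with $u=k-1$, but
there is none. So this move preserves all rows. By (M) it keeps the neighbor of $x$ in
row $k-2$, which is the only upper cover of $x$ in both orders. Thus it changes
nothing, a contradiction.

\smallskip\noindent\emph{Step 4: the components of $R$.}
Moves at points of $R$ preserve $R$, $B^-$ and $B^+$. So $R$ and $R'$ have the same
deck, and $R\cong R'$ by Result~\ref{k:easy}.

Let $M$ be a component of $R$ with $|M|\ge2$, and choose $x\in M$ with $M-x$ connected.
After its move, $x$ is joined to exactly one component of $R-x$. Suppose that this is
$M-x$. Then $\sigma_x(M)$ is a component of $R'$, isomorphic to $M$ by cancellation.
Replacing $\sigma_x|_M$ by an isomorphism gives $P\cong Q$, by Step~2. So $x$ is joined
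to another component $M^*$, which we call a \emph{partner} of $M$. Comparing component
sizes gives $|M^*|=|M|-1$. In particular, $R$ has an isolated point.

Let $v\in O\cap O'$ be any isolated point of $R$. It is still isolated in $R$ after its
move, which therefore changes a point outside $R$. Let $D$ be the orbit of that point
under $H_R$. It is a union of classes of $O$ later than $O'$, and $|D|\le3$ by
\eqref{eq:noorbit} and its dual. So the move alters the map $f_D:O'\to D$. A move at a
point of $O\setminus O'$ alters no map of this kind. Hence their fiber sizes, and the
intersections of their double fibers, are the same in $P$ and $Q$.

By Lemma~\ref{lem:fiber}, we can write $O'=\{v,p,q,r\}$ so that $K_D=\{v,p\}$ becomes
$\{v,q\}$ under the move at $v$. The points $p,q,r$ have distinct neighborhoods in $D$.
So $R$ has four components, and they are chains by the width bound. We name each chain
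by its top point, and define partners using the least point of a chain.

\smallskip\noindent\emph{Step 5: the final contradiction.}
By Kelly's count over the cards of $R$, the number of pairs in $R$ with equal
neighborhoods in $D$ is the same in $Q$. So is the number of pairs within components.
Hence every move at a point of $R$ keeps the product of the sizes of the two chains in
$K_D$. The move at $v$ shows that the chains $p$ and $q$ have equal size. The moves at
points of $O\setminus O'$ show that \emph{a chain with at least two points lies in $K_D$
if and only if its partner does}. This holds for the orbit $D$ obtained from any
isolated point.

Suppose that the chains $p,q$ have at least two points. The partner of $p$ is $v$, so
both have size two. The partner of $q$ is $r$, so $r$ is isolated. Its move yields a
double fiber containing $r$, which must be $\{q,r\}$. This is disjoint from $K_D$. But
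the move at $v$ leaves it unaltered and turns $K_D$ into $\{v,q\}$, a contradiction.

Thus, for every isolated $v$, the corresponding points $p,q$ are isolated. As $O\ne O'$,
there are exactly three isolated points and one longer chain. Take $v$ to be the partner
of that chain. Then $K_D$ contains $v$ but not the chain, which is again a contradiction.
\end{proof}

\section{Passage to the main theorem}\label{sec:final}

Assume that $P$ satisfies (a) or (b) of Theorem~\ref{thm:main}. Then lines have at most
four points, every full line is exceptional, and all classes of $Z^-$ and $Z^+$ have at
most three points. In case (a) this follows from Theorem~\ref{thm:exceptional} and
Lemma~\ref{lem:sources}(iii), and in case (b) it is immediate. By
Proposition~\ref{prop:small},
\[
|Z^-|\le4,\qquad |Z^+|\le4.
\]
So nearly every move has a lower change. We show that such changes use up the symmetries
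of the sets $P_{<s}$.

Call a nonempty column \emph{inner} if it is neither the first nor the last nonempty
column. Call two points \emph{twins} if they have the same strict lower bounds. Put
$g_s=|\Aut(P_{<s})|$. For column $s$, let $\mu$ be the multiset of the sets of strict
lower bounds of its points, and let $\iota$ be the size of the orbit of $\mu$ under
$\Aut(P_{<s})$. Then
\begin{equation}\label{eq:order}
g_{s+1}=\frac{g_s}{\iota}\prod_A\mu(A)!\,.
\end{equation}

\begin{lemma}[Loss of symmetry]\label{lem:loss}
Let column $s$ be inner.
\begin{enumerate}
\item If it contains a point outside $Z^+$ that has a twin, then it contains exactly one
pair of twins, and $g_{s+1}\le g_s$.
\item If it contains at most one point of $Z^+$, then $g_{s+1}\le g_s$.
\item If it contains no point of $Z^+$, then $g_{s+1}\le g_s/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the move at a point $x$ of the column replace its set $A$ of strict lower bounds by
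$A'\ne A$. Points leaving the column are gained points with lower set $A'$. Points entering
it are lost points whose new lower set is $A$. There are equally many of each, say $j$. So
$\mu$ becomes
\[
\mu^x=\mu+(1-j)([A']-[A]).
\]
A move in the last column gives $P_{<s+1}\cong Q_{<s+1}$. Hence $\mu^x$ lies in the orbit
of $\mu$.

Put $\Phi(A)=\sum_{y\in A}u(y)$ and $t=|A\setminus A'|>0$. By Lemma~\ref{lem:balance}(ii),
$\Phi(A)=\Phi(A')+t$. By Lemma~\ref{lem:balance}(iii), the sum of $\Phi$ over the lower sets
of the column is the same in $P$ and $Q$.

(i) Let $x$ have a twin. Suppose that $j=1$. The column is not full, since exceptional lines
are preserved by their moves. So $\mu=2[A]+[A']=\mu^x$. The move lowers $\Phi(A)$ by $t$ and
raises $\Phi(A')$ by $t$, which alters the sum. Hence $j\ne1$, and $\iota\ge2$. Comparing the
multiplicities in $\mu$ and $\mu^x$ gives $\mu(A')=\mu(A)+j-1$. As the column has at most four
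points, $j=0$, $\mu(A)=2$ and $\mu(A')=1$, and there is no room for more twins. Now apply
\eqref{eq:order}.

(ii) If the column contains twins, (i) applies. If not, use \eqref{eq:order}.

(iii) Choose $x$ with $\Phi(A)$ least. Then $\mu(A')=0$, so $j=0$ and $\mu^x\ne\mu$. This
suffices if there are no twins. Otherwise, by (i), exactly one set $A_0$ has multiplicity two,
and $A\ne A_0$. An automorphism carrying $\mu$ to $\mu^x$ fixes $A_0$, while the move at a twin
gives an automorphism that does not fix $A_0$. Hence $\iota\ge4$, and \eqref{eq:order} applies
again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $n\le13$, contrary to Result~\ref{k:small}. An exceptional line has points both
below and above it. So the first and last columns have at most three points. The number $m$ of
minimal points is $2$ or $3$, these points lie in $Z^+$, and $g_1=m!$.

\smallskip\noindent\emph{Case 1: $|Z^+|\le3$ or $|Z^-|\le3$.}
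By duality assume the former. If $m=3$, no inner column meets $Z^+$, and
Lemma~\ref{lem:loss}(iii) allows at most two inner columns. If $m=2$, at most one inner column
meets $Z^+$, in a single point, and Lemma~\ref{lem:loss} allows at most one other. The lowest
inner column is not full. Otherwise its lower class $D_i$ in Lemma~\ref{lem:exceptional} would be
all of column $0$, and $C_1,C_2$ would have different values of $\ell$. Hence
$n\le3+3+4+3=13$.

\smallskip\noindent\emph{Case 2: $|Z^+|=|Z^-|=4$.}
Apply Proposition~\ref{prop:small} to $Z^+$, numbering so that $C_1=Z_1$ lies in the last nonempty
row. Its points are minimal. If $C_2$ contained a minimal point, part (i) of the proposition would
make all its points minimal, giving $m\ge4$. So $m=2$. Dually there are two maximal points, so the
last column has at most two points.

At most two points of the inner columns lie in $Z^+$. We claim that no inner column is full and
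that $g_s$ remains a power of two through the inner columns. This follows by induction. A full
column $s$ is exceptional, so a subgroup of $\Aut(P_{<s})$ has a three-point orbit, and $3$
divides $g_s$. A column with at most three points contains at most one pair of twins, by
Lemma~\ref{lem:loss}(i). So the product in \eqref{eq:order} is $1$ or $2$.

If two inner columns meet $Z^+$, neither increases $g_s$, and there is at most one other inner
column. If at most one meets $Z^+$, it at most doubles $g_s$, and there are at most two others.
Hence $n\le2+3\cdot3+2=13$.
\end{proof}

\section{Conclusions}

A counterexample to the order reconstruction conjecture must have width at least five. It must
also contain four points with ideals of equal size, or four with filters of equal size. The
conjecture itself remains open, and we have not proved it for width five.

Sections~\ref{sec:moves} and~\ref{sec:small} are valid in every width. The restriction enters when
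a full line is treated as a maximal antichain, and in particular in the parity argument of
Lemma~\ref{lem:next}. In width five, four points can be matched to four of the five points of a
line, and each of them can be reattached to the fifth. Parity does not exclude this configuration,
so a further argument would be needed there.

\appendix
\section{Minimal and maximal cards}

We prove the auxiliary statement used in Lemma~\ref{lem:match}. Let $\dmin X$ and $\dmax X$ be the
formal sums of the types of the minimal and the maximal cards of $X$, and put
$\partial=\dmin+\dmax$. A point is \emph{extremal} if it is minimal or maximal. Schr\"oder
separated the two sums in width three \cite[Corollary 8.1]{S25}. The shift description in Step~3
is also his \cite{S10}, and the function in Step~2 is a variant of Katz's index \cite{K53}.

\begin{lemma}\label{lem:extremal}
Let $X,Y$ be nonempty ordered sets with equally many minimal points. If $\partial X=\partial Y$,
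then $\dmax X=\dmax Y$ and $\dmin X=\dmin Y$.
\end{lemma}

\begin{proof}
\emph{Step 1: if $\partial X=\partial Y$ and $Y$ is disconnected, then $X\cong Y$.}
Suppose first that $X$ is connected. It has an extremal point that is not a cut point. To find one,
take a maximal chain through a non-cut point of an end block; at most one end of the chain is a cut
point. So $Y$ has a connected card, and it consists of a connected set $K$ and an isolated point.
Clearly $|K|\ge2$. Then $\partial Y$ consists of $K$ twice, and of one card with an isolated point
for each extremal point of $K$.

Thus $X$ has exactly two extremal non-cut points, and each other extremal point is the neighbor of a
leaf. Leaves are extremal non-cut points. So $X$ has exactly four extremal points and $K$ has two.
But $K$ arises from $X$ by deleting a leaf, which leaves at least three. Hence $X$ is disconnected.

Regard types as monomials in the connected types, so that $\partial$ is a derivation of a polynomial
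ring. Let $K$ be a largest component occurring in $X$ or $Y$. It survives on an extremal card, so it
occurs in both. If $X\not\cong Y$, write $X-Y=K^rF$ with $r\ge1$ and $K\nmid F$. Then
$r(\partial K)F+K\,\partial F=0$, which is impossible because $K\nmid\partial K$.

\smallskip\noindent\emph{Step 2: reduction to a smaller pair.}
Take a smallest counterexample. By Step~1, both $X$ and $Y$ are connected, and
\[
E=\dmax X-\dmax Y=\dmin Y-\dmin X\ne0.
\]
For small $\varepsilon>0$, define $h$ on $X$ and on $Y$ by
\[
h(v)=\ell(v)-u(v)+\varepsilon\sum_{w\text{ a neighbor of }v}h(w),
\]
with $\varepsilon|h|<1$ everywhere. Let $\varphi:Y-v\to X-t$ be an isomorphism, where $v$ is minimal
and $t$ is maximal. The function $\delta(w)=h(w)-h(\varphi w)$ satisfies
$\delta=f+\varepsilon N\delta$. Here $N$ is the adjacency matrix of $Y-v$, and
\[
f(w)=\mathbf1_{w>v}\,(1+\varepsilon h(v))+\mathbf1_{\varphi w<t}\,(1-\varepsilon h(t))\ge0.
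\]
Every component of $Y-v$ contains a neighbor of $v$. So $\delta=\sum_{i\ge0}\varepsilon^iN^if$ is
strictly positive.

By symmetry, assume that the least value of $h$ on $X$ and $Y$ is attained at $v_0\in Y$. Then
$v=v_0$ for every such $\varphi$. A type with positive coefficient in $E$ is a minimal card of $Y$ and
a maximal card of $X$. So the positive part of $E$ is the single card $Y-v_0$. The coefficients of $E$
sum to zero. Hence $E=C_2-C_1$, where $C_2=X-t$ is a maximal card of $X$, and $C_1=X-x$ is a minimal
card of $X$ and a maximal card of $Y$.

The operators $\dmin$ and $\dmax$ commute on connected sets with at least two points. Therefore
$\partial E=\dmax\partial(X-Y)=0$. By Step~1, $C_1$ and $C_2$ are connected. They have equally many
minimal points, so by minimality they have the same minimal cards and the same maximal cards. The set
$F=X-x-t$ is a maximal card of $C_1$ and a minimal card of $C_2$. It is therefore both a minimal and a
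maximal card of each.

\smallskip\noindent\emph{Step 3: shifts.}
Let $C$ be $C_1$ or $C_2$, and let $\psi:C-q\to C-p$ be an isomorphism between copies of $F$, with $p$
minimal and $q$ maximal. Iterating $\psi$ from $p$ gives distinct points $p=c_0,c_1,\dots,c_k=q$, and
$\psi$ permutes the remaining points. A remaining point below or above some $c_i$ could be shifted to
one below $p$ or above $q$. So by connectedness no point remains.

Shifting also shows that $c_i<c_j$ if and only if $j-i\in J$, for some $J\subseteq\{1,\dots,k\}$. The
values $\ell(c_i)=|J\cap[1,i]|$ are nondecreasing, so $F$ determines $J\setminus\{k\}$. Thus $C_1$ and
$C_2$ differ only in the relation $c_0<c_k$.

The set lacking this relation is connected and has no greatest point. So the two sets have the same
maximal points, at least two of them, and $c_0$ is not among them. The extra relation then survives on
some maximal card. The total numbers of comparabilities in $\dmax C_1$ and $\dmax C_2$ differ, a
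contradiction.
\end{proof}

\end{document}
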